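\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\mathrm{SL}}

\title[Inverting the matrix-tree theorem]{Inverting the matrix-tree theorem\\ for cohomological electrical networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pylyavskyy, Shirokovskikh, and Skopenkov expressed the minors of the response matrix of a cohomological electrical network as sums over spanning subgraphs. We extend their formula, on any cell complex, to cohomology twisted by a flat $\SL_2$-connection. We then prove that the extended formula can be inverted on every compact oriented surface with any number of boundary nodes. The twisted response and partition function determine the total weight of the spanning subgraphs in each isotopy class whose neighborhood has no contractible boundary circle in the interior of the surface. This unifies and extends theorems of Kenyon--Wilson on groves and of Kenyon on cycle-rooted forests. The proof computes the norm of each coefficient in the formula for the connection of a hyperbolic metric, and then degenerates the metric.
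\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Matrix-tree formulae turn electrical measurements into weighted counts of subgraphs. A single measurement usually mixes subgraphs of many topological shapes, while questions about random spanning trees tend to concern one shape at a time. In this paper we separate the shapes on an arbitrary compact oriented surface.

Our starting point is the main theorem of Pylyavskyy, Shirokovskikh, and Skopenkov~\cite{PSS}. For a network on a cell complex, driven by a cohomology class, it gives the minors of the response matrix:
\begin{equation}\label{eq-PSS}
\det L_P^Q=\frac{\sum_G\mult_P^Q(G)\,c(G)}{\sum_T c(T)}.
\end{equation}
Here $T$ runs over spanning trees, $G$ runs over connected spanning subgraphs with $|P|$ independent cycles, $c(G)$ is the product of conductances, and $\mult_P^Q(G)$ is an integer computed from the homology classes of the cycles of $G$.

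A small example shows that \eqref{eq-PSS} loses information. The $1\times1$ and $2\times2$ square grids on a torus, with unit conductances, both have the identity as their response matrix. The second has a spanning cycle winding diagonally around the torus, and the first has none. In higher genus, a subgraph with a separating cycle does not contribute to \eqref{eq-PSS} at all.

Formula \eqref{eq-PSS} descends from the theorems of Kirchhoff \cite{Kirchhoff}, Chaiken \cite{Chaiken}, and Curtis, Ingerman, and Morrow \cite{CIM}. Lam, Lo, and Yuen \cite{LLY} proved it on closed surfaces. Kassel and L\'evy \cite{KL} had obtained the principal-minor case by exterior algebra, also for linear matroids, and Newton \cite{Newton} treated superport networks. Less is known about inverting such formulae. In a disk, Kenyon and Wilson \cite{KW1} recovered from the response the probability of each partition of the nodes by a random forest; see also Kogan's recent Pfaffian treatment \cite{Kogan}. Kenyon \cite{Kenyon}, extending Forman's formula \cite{Forman}, recovered the law of the isotopy class of a cycle-rooted spanning forest from the Laplacians of flat $\SL_2$-connections. This rests on the linear independence of the trace functions of multicurves \cite{FG,CM}. Kenyon and Wilson \cite{KW2} then introduced the response matrix of a flat connection on a surface. They computed the connection probabilities for certain surfaces and node arrangements, most notably an annulus with a single node on one of its boundary circles.

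Our main results are Theorems~\ref{th-pfaffian} and~\ref{th-basis} and Corollary~\ref{cor-inversion} in Sec.~\ref{sec-main}. The first theorem extends \eqref{eq-PSS} to an arbitrary flat $\SL_2$-connection on an arbitrary complex; its proof is a short computation in the spirit of \cite{KL}. The second is the heart of the paper. It says that on a surface, the nonzero multiplicities of different isotopy classes are linearly independent. Hence the formula can be solved for the contribution of each class. There is no restriction on the genus, the number of holes, the arrangement of the nodes, or the number of cycles in a component. To our knowledge, this was not known even for forests on a planar surface with arbitrarily many holes and nodes.

The proof of the second theorem has three ingredients:
\begin{itemize}
\item the \emph{uncrossing rule} of Kenyon and Wilson;
\item a \emph{hyperbolic norm} on multiplicities;
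\item \emph{degeneration} of the metric to a generic measured lamination.
\end{itemize}

The \emph{uncrossing rule} \cite{KW1} is local, so it survives twisting. It reduces graphs drawn with crossings to embedded ones (Lemma~\ref{l-uncrossing}). See Sec.~\ref{sec-uncrossing}.

The \emph{hyperbolic norm} is the main new device. Multiplicities take values in an exterior power of twisted homology, so results on trace functions do not apply to them directly. For the connection of a hyperbolic metric, however, the intersection form on twisted homology is definite, by the Eichler--Shimura theory \cite{Shimura}. We compute the resulting norm of a multiplicity exactly (Lemma~\ref{l-norm}); the identity is a relative of Milnor's duality for Reidemeister torsion \cite{Milnor}. See Sec.~\ref{sec-norm}.

Under \emph{degeneration}, these norms grow at different exponential rates. The laminations that we need, and the idea of using them to single out a dominant multicurve, are taken from March\'e and Simon \cite{MS}. Surfaces with boundary are reduced to closed ones by attaching a loop at each node. See Sec.~\ref{sec-independence}. Questions that remain open are listed in Sec.~\ref{sec-open}.

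\section{Networks}\label{sec-networks}

We first define the twisted response on any complex, and then introduce the topological notions needed on a surface.

\subsection{Twisted networks}

Let $S$ be a finite connected cell complex with a possibly empty set $N$ of vertices, called \emph{nodes}.

\begin{definition}
A \emph{graph in $S$} is a nonempty finite directed graph $G$, whose vertex set contains $N$, with a continuous map $G\to S$ that is the identity on $N$. Loops and multiple edges are allowed. The vertices outside $N$ are \emph{inner}. The \emph{excess} of $G$ is the number of edges minus the number of inner vertices.

A \emph{network} is a graph $X$ in $S$ with a \emph{conductance} $c(e)>0$ on each edge. It is \emph{anchored} if each component contains a node or a cycle that is non-contractible in $S$. For a spanning subgraph $G\subset X$, put $c(G):=\prod_{e\subset G}c(e)$.
\end{definition}

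\begin{example}\label{ex-synchronized}
A cohomological network of \cite{PSS} is the case where $X$ is the $1$-skeleton of $S$. A source-synchronized network of \cite{PSS} with $b$ sources is a network in a wedge of $b$ circles: the edges of the $j$-th source go around the $j$-th circle, and everything else goes to the base point. Equivalently, it is a network drawn with crossings in a disk with $b$ holes.
\end{example}

A \emph{connection} $\rho$ on $S$ is a local system of two-dimensional complex vector spaces $V_x$ with a parallel nonzero skew form $\epsilon$. Thus the holonomy $\rho(\gamma)$ of a loop $\gamma$ lies in $\SL_2(\C)$. The connection is \emph{faithful} if the holonomy representation of $\pi_1S$ is injective, and \emph{unitary} if the image is conjugate into $\mathrm{SU}(2)$.

Pull $\rho$ back to a graph $G$ in $S$ with $n$ inner vertices. Let $V_e$ be the fiber at the midpoint of an edge $e$. Parallel transport along half-edges is omitted from the notation. Put
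\[
C^0(G):=\bigoplus_{v\text{ inner}}V_v,\qquad C^1(G):=\bigoplus_eV_e,\qquad
[\delta U](e):=U(\text{end of }e)-U(\text{start of }e),
\]
where $U\in C^0(G)$ is extended by zero to $N$. Each class $\E\in H^1(S,N;\rho)$ pulls back to $H^1(G,N;\rho)=C^1(G)/\delta C^0(G)$. A cochain in the resulting coset \emph{represents $\E$ on $G$}.

A direct sum of fibers has a volume form $\det$, the wedge product of the forms $\epsilon$ on the summands. Since $\epsilon$ has even degree, the order of the summands is irrelevant. We write $f=(f_1,\dots,f_{2n})$ for a basis of $C^0(G)$ in which $f_{2i-1},f_{2i}$ lie in the $i$-th summand and $\epsilon(f_{2i-1},f_{2i})=1$. Operators act on tuples termwise. Empty determinants and Pfaffians equal $1$.

\begin{definition}
The \emph{energy form} of a network $X$ is the skew form
\[
\D(\theta,\eta):=\sum_ec(e)\,\epsilon(\theta(e),\eta(e)),\qquad\theta,\eta\in C^1(X).
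\]
The \emph{partition function} is $Z_\rho:=\Pf\big(\D(\delta f_i,\delta f_j)\big)$.

If $Z_\rho\ne0$, then each class $\E\in H^1(S,N;\rho)$ has a unique representative $\theta$ on $X$ such that $\D(\delta U,\theta)=0$ for all $U$. We call it \emph{harmonic}. The \emph{response} is the skew form $L_\rho(\E,\E'):=\D(\theta,\theta')$, where $\theta,\theta'$ are the harmonic representatives of $\E,\E'$.
\end{definition}

Harmonicity is Kirchhoff's current law for the current $c(e)\theta(e)$ at the inner vertices. The function $Z_\rho$ is the quaternionic determinant of the Laplacian from \cite{Kenyon}. The response matrix of \cite{KW2} describes $L_\rho$ on the classes coming from voltages at the nodes.

\subsection{Networks on surfaces}

By a \emph{surface} we mean a compact connected oriented surface $S$, possibly closed, with a finite set of nodes $N\subset\partial S$. Fix disjoint arcs $J_v\subset\partial S$ around the nodes $v$. A graph $G$ in $S$ is \emph{embedded} if $G\to S$ is a piecewise linear embedding and $G\cap\partial S=N$.

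\begin{definition}
Let $F$ be a regular neighborhood of an embedded graph $G$ such that $F\cap\partial S=\bigcup_vJ_v$. The \emph{type} of $G$ is the class of $F$ under isotopies of $S$ fixed on $\partial S$; we denote it by $F$ too. The \emph{frontier} of $F$ is the closure of $\partial F\setminus\partial S$. It consists of $|N|$ arcs and some circles. The type and the graph are \emph{essential} if none of these circles is contractible in $S$.
\end{definition}

The excess of $G$ equals $|N|-\chi(F)$, so it depends only on the type.

\begin{example}\label{ex-grove}
A \emph{grove} is a spanning forest with a node in each component. An embedded grove is essential, because its frontier has no circles. Its type records which nodes are connected, and the homotopy classes of all the connecting paths.
\end{example}

\section{All-minors matrix-tree theorem and its inversion}\label{sec-main}

Here we state the results; the proofs occupy Secs.~\ref{sec-pfaffian}--\ref{sec-independence}.

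\subsection{Twisted networks}

From now on, $\E=(\E_1,\dots,\E_{2k})$ is a tuple of classes in $H^1(S,N;\rho)$, and $\Pf L_\rho(\E)$ is the Pfaffian of the matrix $\big(L_\rho(\E_i,\E_j)\big)$.

\begin{definition}
The \emph{multiplicity} of a graph $G$ of excess $k\ge0$ is
\[
\mult_\rho(G;\E):=\det(\delta f_1,\dots,\delta f_{2n},\theta_1,\dots,\theta_{2k}),
\]
where $\theta_j\in C^1(G)$ represents $\E_j$. We write $\mult(G)$ for this function of the pair $(\rho,\E)$.
\end{definition}

The multiplicity does not depend on the representatives or on the directions of the edges.

\begin{theorem}\label{th-pfaffian}
For any network in any complex, any connection with $Z_\rho\neq0$, and any $k\ge0$,
\[
Z_\rho\cdot\Pf L_\rho(\E)=\sum_G\mult_\rho(G;\E)\,c(G),
\]
where $G$ runs over the spanning subgraphs of excess $k$. For $k=0$, the assumption $Z_\rho\ne0$ is not needed.
\end{theorem}

\begin{example}\label{ex-trivial}
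Let us recover \eqref{eq-PSS}. Take a connected network with one node, and the trivial connection with a parallel basis $b_1,b_2$ such that $\epsilon(b_1,b_2)=1$. Let $\omega^1,\dots,\omega^b$ be a basis of $H^1(S;\mathbb Z)$. Then $L_\rho(\omega^pb_1,\omega^qb_2)$ is the entry $L_p^q$ of the ordinary response matrix, and $L_\rho(\omega^pb_i,\omega^qb_i)=0$. For
\[
\E=(\omega^{p_1}b_1,\ \omega^{q_1}b_2,\ \dots,\ \omega^{p_k}b_1,\ \omega^{q_k}b_2)
\]
we get $\Pf L_\rho(\E)=\det L_P^Q$. If $G$ is disconnected, then $\delta$ has a kernel and the multiplicity vanishes. Otherwise, contract a spanning tree of $G$ by Lemma~\ref{l-moves} below. What remains is a set of loops $\gamma_1,\dots,\gamma_k$ forming a basis of $H_1(G;\mathbb Z)$, and
\[
\mult_\rho(G;\E)=\det\big(\omega^{p_i}(\gamma_j)\big)\det\big(\omega^{q_i}(\gamma_j)\big).
\]
This is the number $\mult_P^Q(G)$ of \cite{PSS}. The case $k=0$ gives $Z_\rho=\sum_Tc(T)$.
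\end{example}

\subsection{Networks on surfaces}

\begin{theorem}\label{th-basis}
Let $S$ be any surface with any set of nodes, and let $k\ge0$.
\begin{enumerate}
\item[(a)] The multiplicity of an embedded graph of excess $k$ depends only on its type $F$. It vanishes if $F$ is not essential.
\item[(b)] The functions $\mult(F)$, where $F$ runs over the essential types of excess $k$, are linearly independent over $\C$. This remains true if only faithful unitary connections are allowed.
\item[(c)] For any graph $G$ of excess $k$ in $S$, embedded or not, there is a unique finite expansion $\mult(G)=\sum_Fn_F(G)\mult(F)$ over these types. The coefficients $n_F(G)$ are integers.
\end{enumerate}
\end{theorem}

For a network $X$ in $S$ and an essential type $F$ of excess $k$, put $Z[F]:=\sum_Gn_F(G)c(G)$, summing over the spanning subgraphs of excess $k$. If $X$ is embedded, this is simply
\[
Z[F]=\sum_{G\text{ of type }F}c(G).
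\]

\begin{corollary}[Inversion]\label{cor-inversion}
Let $F_1,\dots,F_r$ be distinct essential types of excess $k$ on a surface. There are faithful unitary connections $\rho_1,\dots,\rho_r$, tuples of classes $\E^1,\dots,\E^r$, and constants $a_{ij}$ with the following property. For every anchored network such that $Z[F]=0$ for all other essential types $F$ of excess $k$, we have $Z_{\rho_j}>0$ and
\[
Z[F_i]=\sum_{j=1}^ra_{ij}\,Z_{\rho_j}\Pf L_{\rho_j}(\E^j),\qquad i=1,\dots,r.
\]
Moreover, two anchored networks have the same $Z_\rho$ and $L_\rho$ for all faithful unitary $\rho$ if and only if they have the same $Z[F]$ for all essential $F$.
\end{corollary}

The last assertion describes exactly what the measurements contain. By Example~\ref{ex-synchronized}, it applies to every source-synchronized network, planar or not, with one vertex taken as a node.

\begin{example}
Take a connected network embedded in a closed surface. Remove a small disk touching the network at one vertex, and make this vertex a node. The ordinary first cohomology does not change. By Example~\ref{ex-trivial} and Theorem~\ref{th-basis}(a), every subgraph contributing to \eqref{eq-PSS} is now essential. Thus the corollary recovers the weight of each isotopy class in \eqref{eq-PSS} separately.

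Any set of vertices can be turned into nodes in the same way. By Example~\ref{ex-grove}, we obtain all grove connection probabilities for these vertices. We also obtain the joint law of the homotopy classes of the paths joining them in the random spanning tree.
\end{example}

\begin{remark}
Embedding in a higher-dimensional complex would not suffice. In a ball with four nodes, a star with unit conductances and a complete graph with conductances $1/4$ have the same response. Only the latter has a grove connecting the nodes in two pairs.
\end{remark}

If there is at least one node, the partition function is usually redundant. In this case the pair $(S,N)$ is homotopy equivalent to a graph with vertex set $N$ and, say, $d$ edges. Choosing unimodular bases at the nodes, we view $\rho$ as a point of $\SL_2(\C)^d$ and identify $H^1(S,N;\rho)$ with $\C^{2d}$. The ring of regular functions on $\SL_2(\C)^d$ is factorial, and its units are constants \cite{Popov}.

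\begin{proposition}\label{prop-denominator}
Let $X$ be a connected graph embedded in a surface with $N\ne\emptyset$. For all conductances outside a proper algebraic subset, $Z_\rho$ is, up to a constant factor, the least common denominator of the rational functions $\rho\mapsto\Pf L_\rho(\E)$, taken over all $k$ and $\E$. Hence for such conductances, the ratios of the numbers $Z[F]$ can be found from the response alone.
\end{proposition}

\subsection{Overview of the proof}

We first establish the expansions
\begin{equation}\label{eq-expansion}
Z_\rho\Pf L_\rho\overset{(1)}{=}\sum_Gc(G)\mult(G)\overset{(2)}{=}\sum_FZ[F]\mult(F).
\end{equation}
Equality (1) is proved in Sec.~\ref{sec-pfaffian}, and equality (2) comes from the local moves of Sec.~\ref{sec-uncrossing}. To separate the terms on a closed hyperbolic surface, we show that
\[
\|\mult_{\rho_t}(F)\|^2\overset{(3)}{=}\prod_{\gamma\subset\partial F}|2-\tr\rho_t(\gamma)|\overset{(4)}{=}\exp\Big(\tfrac12s_t\big(i(\lambda,\partial F)+o(1)\big)\Big).
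\]
Here $\rho_t$ comes from a sequence of metrics tending to a measured lamination $\lambda$, and $s_t\to\infty$. Equality (3) is proved in Sec.~\ref{sec-norm}. In Sec.~\ref{sec-independence}, we choose $\lambda$ so that the rate in (4) determines $\partial F$. Only $F$ and its complement can then grow at the same rate, and their multiplicities are orthogonal.

\section{Pfaffian expansion}\label{sec-pfaffian}

The following argument is the Pfaffian form of the Cauchy--Binet formula.

\begin{proof}[Proof of Theorem~\ref{th-pfaffian}]
Let $\epsilon_e$ be the $2$-form $(\theta,\eta)\mapsto\epsilon(\theta(e),\eta(e))$ on $C^1(X)$, so that $\D=\sum_ec(e)\epsilon_e$. These forms commute, and $\epsilon_e\wedge\epsilon_e=0$ because $\dim V_e=2$. Hence
\[
\frac{\D^{\wedge(n+k)}}{(n+k)!}=\sum_Gc(G)\bigwedge_{e\subset G}\epsilon_e,
\]
where $G$ runs over the spanning subgraphs with $n+k$ edges. Evaluate both sides on the tuple $(\delta f,\theta)$, where $\theta_j$ is the harmonic representative of $\E_j$. The right side becomes $\sum_Gc(G)\mult_\rho(G;\E)$. The left side becomes the Pfaffian of the matrix of $\D$ on this tuple. By harmonicity, the matrix is block diagonal, and its Pfaffian is $Z_\rho\Pf L_\rho(\E)$.
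\end{proof}

\section{Local moves and uncrossing}\label{sec-uncrossing}

In this section we show that multiplicities are topological, and prove part (a) and the existence claim in part (c) of Theorem~\ref{th-basis}.

Let $e$ be an edge joining an inner vertex $v$ to a vertex $w\ne v$. To \emph{contract} $e$, drag the image of $v$ along $e$ to the image of $w$, and then collapse $e$ to $w$. This preserves the excess.

\begin{lemma}\label{l-moves}
The multiplicity is invariant under homotopies of $G\to S$ fixed on $N$, and under contractions.
\end{lemma}

\begin{proof}
Parallel transport along a homotopy identifies the cochain spaces. It preserves $\det$, $\delta$, and the pulled-back classes.

Thus we may assume that the contracted edge $e$ is mapped to a point. Adding coboundaries, arrange that $\theta_j(e)=0$ for all $j$. If $w$ is inner, use the same basis in $V_v=V_w$, and add the two columns of $v$ to those of $w$ in the matrix $(\delta f,\theta)$. The two rows of $e$ now vanish except for the block $\pm\mathrm{Id}$ in the columns of $v$. Deleting these rows and columns leaves the matrix of the contracted graph. No sign appears, since rows and columns are deleted in pairs.
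\end{proof}

The next lemma recovers the weights of \cite{Kenyon}.

\begin{lemma}\label{l-zero}
Let $G$ have excess $0$. If each component is a tree with one node or a node-free graph with one cycle, then $\mult_\rho(G)=\prod_\gamma(2-\tr\rho(\gamma))$, the product over the cycles of $G$. Otherwise, $\mult(G)=0$. Consequently, $Z_\rho>0$ for an anchored network and a faithful unitary connection.
\end{lemma}

\begin{proof}
In the first case, contract $G$ to isolated nodes and loops. A loop with holonomy $A$ contributes $\det(A-1)=2-\tr A$. In the second case, some component has negative excess, that is, it is a node-free tree. A parallel section over it lies in $\ker\delta$.

If $\rho$ is faithful and unitary, then $2-\tr\rho(\gamma)\geq0$, with equality only for contractible $\gamma$. An anchored network has a spanning subgraph of the first kind without contractible cycles. It remains to apply Theorem~\ref{th-pfaffian} with $k=0$.
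\end{proof}

In the rest of the paper, $S$ is a surface.

\begin{lemma}\label{l-type}
Embedded graphs of the same type have the same multiplicity. It is zero if the type is not essential.
\end{lemma}

\begin{proof}
After an isotopy, both graphs are deformation retracts of the same $F$. Sliding an end of one edge along another edge is an inverse contraction followed by a contraction, so it preserves the multiplicity. In each component of $F$, choose a base point, which is a node if the component has one. Homotopies, contractions, and slides inside $F$ reduce either graph, in this component, to a set of loops at the base point and one edge to each other node. The loops form a basis of the free fundamental group of the component. By Nielsen's theorem, any two bases are related by slides, reversals, and permutations. The remaining edges can then be matched by sliding them along the loops. This proves the first assertion.

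Suppose now that $\mult_\rho(G;\E)\ne0$. Then $H^0(F,N;\rho)=0$, and the restriction $H^1(S,N;\rho)\to H^1(F,N;\rho)$ is onto. If $F$ is not essential, take an innermost disk $D$ bounded by a frontier circle. It is not a component of $F$, because $H^0(F,N;\rho)=0$. Hence $Y:=F\cup D$ is obtained from $F$ by attaching a $2$-cell. In the exact sequence
\[
H^1(Y,N;\rho)\to H^1(F,N;\rho)\to H^2(Y,F;\rho)\cong\C^2\to H^2(Y,N;\rho),
\]
the first map is onto, so the last group is nonzero. Thus $Y$ has a closed component, which means that $Y=S$ is closed and $N=\emptyset$. By Poincar\'e duality, $\rho$ has a nonzero parallel section. This contradicts $H^0(F,N;\rho)=0$.
\end{proof}

\begin{lemma}[Uncrossing]\label{l-uncrossing}
The multiplicity of any graph in $S$ is an integer combination of multiplicities of embedded graphs of the same excess.
\end{lemma}

\begin{proof}
By Lemma~\ref{l-moves}, we may put the graph in general position and subdivide its edges. Then a given crossing is formed by two edges $13$ and $24$ in a small disk, where $1,2,3,4$ are inner vertices in cyclic order. For a partition $\tau$ of these vertices into two blocks, replace the two edges by a two-edge forest in the disk with the components $\tau$. Let $m_\tau$ be the resulting multiplicity. We claim that
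\begin{equation}\label{eq-uncrossing}
m_{13|24}+m_{12|34}+m_{14|23}=m_{1|234}+m_{2|134}+m_{3|124}+m_{4|123}.
\end{equation}
All the graphs except the first can be drawn with one crossing fewer, so the lemma will follow by induction.

The seven graphs are spanning subgraphs of one graph having all six edges $ij$ in the disk. Trivialize $\rho$ over the disk. On these six edges, a coboundary or a representative of a class has the form $\theta(ij)=(x_j-x_i,y_j-y_i)$ with $x_4=y_4=0$. View $x_i,y_i$ as linear functions on the space of all cochains of this form. Then $\epsilon_{ij}=(x_j-x_i)\wedge(y_j-y_i)$. The product of the two forms for the forest $\tau$ is therefore $q(\xi_\tau):=-\xi_\tau(x)\wedge\xi_\tau(y)$, where $\xi_\tau(x)$ is the wedge product of the two differences $x_j-x_i$. Put $\alpha=x_2\wedge x_3$, $\beta=x_3\wedge x_1$, $\gamma=x_1\wedge x_2$. In the order of \eqref{eq-uncrossing}, the elements $\xi_\tau$ are, up to sign,
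\[
\alpha+\gamma,\quad\alpha+\beta,\quad\beta+\gamma,\qquad\alpha,\quad\beta,\quad\gamma,\quad\alpha+\beta+\gamma.
\]
For any quadratic map $q$, the first three values and the last four values have the same sum. Multiplying by the forms $\epsilon_e$ of the other edges and evaluating on $(\delta f,\theta)$ gives \eqref{eq-uncrossing}.
\end{proof}

\section{Hyperbolic norm}\label{sec-norm}

In this section, $S$ is closed of genus $g\ge2$, so $N=\emptyset$. The holonomy of a hyperbolic metric on $S$ lifts from $\mathrm{PSL}_2(\R)$ to $\SL_2(\R)$ \cite{Culler}. We call any lift $\rho$ a \emph{Fuchsian connection}. For a non-contractible loop $\gamma$ whose geodesic representative has length $\ell(\gamma)$, we have
\begin{equation}\label{eq-trace}
|\tr\rho(\gamma)|=2\cosh\big(\ell(\gamma)/2\big)>2.
\end{equation}
For such $\rho$, we use real fibers and real cohomology classes.

The following fact is classical \cite[Ch.~8]{Shimura}; we include the short proof.

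\begin{lemma}\label{l-positive}
For a Fuchsian connection, the symmetric form $\int_S\epsilon(\theta\wedge\eta)$ on $H^1(S;\rho)$ is definite.
\end{lemma}

\begin{proof}
There are no nonzero parallel sections, so $H^0=H^2=0$ and $\dim H^1=4g-4$. Consider holomorphic functions $\phi$ on the upper half-plane such that $\phi(Az)=(cz+d)^3\phi(z)$ for all $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ in the holonomy group. They are the sections of a line bundle of degree $3g-3$. By the Riemann--Roch theorem, they form a space of real dimension $4g-4$. The $\R^2$-valued form
\[
\theta=\big(\operatorname{Re}(z\phi\,dz),\ \operatorname{Re}(\phi\,dz)\big)^{\mathrm T}
\]
is closed and equivariant. With $z=x+iy$, it satisfies $\epsilon(\theta\wedge\theta)=2y|\phi|^2dx\wedge dy$. Hence $\phi\mapsto[\theta]$ is injective, and the form is definite on the image. By the dimension count, the image is all of $H^1(S;\rho)$.
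\end{proof}

We pair twisted chains with cochains by $\langle x,\theta\rangle:=\sum_e\epsilon(x(e),\theta(e))$, and similarly in degree $0$. This identifies $H_1(S;\rho)$ with the dual of $H^1(S;\rho)$. By Poincar\'e duality, the form dual to that of Lemma~\ref{l-positive} is, up to sign, the \emph{intersection form} $x\cdot y$. For transversal cycles, it is the sum over the crossings of the sign of the crossing times $\epsilon$ of the two coefficients. Thus
\[
(x_1\wedge\dots\wedge x_{2k},\ y_1\wedge\dots\wedge y_{2k}):=\det(x_i\cdot y_j)
\]
is a positive definite inner product on $\Lambda^{2k}H_1(S;\rho)$. A multiplicity is an alternating $2k$-form on $H^1(S;\rho)$, so it is a vector $\mult_\rho(G)$ in this Euclidean space.

\begin{lemma}[Norm of a multiplicity]\label{l-norm}
Let $G$ be an embedded graph of essential type $F$ and excess $k$, and let $\rho$ be Fuchsian. Then $\mult_\rho(G)$ is a scalar multiple of a wedge product of $2k$ cycles supported on $G$, and
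\[
\|\mult_\rho(G)\|^2=\prod_{\gamma\subset\partial F}|2-\tr\rho(\gamma)|,
\]
where the product is over the boundary circles of $F$.
\end{lemma}

\begin{proof}
Let $G$ have $n$ vertices and $m=n+k$ edges. No vertex is isolated, because $G$ is essential. Write $C^0,C^1$ for both the cochain and the chain spaces of $G$. Let $\partial\colon C^1\to C^0$ be the boundary operator, so that $\langle x,\delta U\rangle=\langle\partial x,U\rangle$.

\emph{Step 1: half-edges.} For a half-edge $h$, let $\bar h$ be the other half of its edge. Let $h^-$ be the half-edge preceding $h$ in the counterclockwise order at its vertex $v(h)$. Put $W:=\bigoplus_hV_{v(h)}$, and define $R,B\colon W\to W$ by
\[
[Ru](h):=u(h)-u(h^-),\qquad[Bu](h):=u(h)-u\big((\bar h)^-\big).
\]
The last term is transported along the edge of $h$. The orbits of $h\mapsto(\bar h)^-$ are the boundary circles of $F$. Therefore, by \eqref{eq-trace},
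\begin{equation}\label{eq-detB}
\det B=\prod_{\gamma\subset\partial F}\det(1-\rho(\gamma))=\prod_{\gamma\subset\partial F}(2-\tr\rho(\gamma))\ne0.
\end{equation}

We need four more maps. Let $\iota\colon C^0\to W$ copy the value at a vertex to its half-edges. Let $\pi\colon W\to C^0$ sum over the half-edges at each vertex, and let $\sigma\colon W\to C^1$ sum over the two halves of each edge. For $x\in C^1$, let $\tilde x\in W$ equal $x(e)$ on the initial half of each edge $e$ and $-x(e)$ on its terminal half. Then $x\mapsto\tilde x$ identifies $C^1$ with $\ker\sigma$, and
\[
\sigma B=\sigma R,\qquad B\iota U=-\widetilde{\delta U},\qquad\pi\tilde x=-\partial x,\qquad\ker R=\operatorname{im}\iota,\qquad\operatorname{im}R=\ker\pi.
\]
Since $B$ is invertible, $\sigma R$ is onto and $\delta$ is injective. Hence $\partial$ is onto.

These maps respect volumes in the following sense:
\begin{align}
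|\det(\tilde y,z)|&=|\det y|\,|\det\sigma z|&&\text{for }y\in(C^1)^{2m},\ z\in W^{2m};\label{eq-vol1}\\
|\det(\iota f,u)|&=|\det(z,Ru)|&&\text{for }u\in W^{4m-2n},\ z\in W^{2n}\text{ with }\pi z=\pm f.\label{eq-vol2}
\end{align}
Indeed, the exact sequences $0\to C^1\to W\to C^1\to0$ and $0\to C^0\to W\xrightarrow{R}W\to C^0\to0$ split over the edges and the vertices, respectively. Each summand is an exact sequence of free abelian groups tensored with a fiber.

\emph{Step 2: the multiplicity.} Choose $w\in(C^1)^{2n}$ with $\partial w=f$, and a basis $x=(x_1,\dots,x_{2k})$ of $\ker\partial$. Put $\Delta:=\det(w,x)\ne0$. For any $\theta\in(C^1)^{2k}$, the matrix of pairings of $(w,x)$ with $(\delta f,\theta)$ is block triangular, and its block $\langle w_i,\delta f_j\rangle=\langle f_i,f_j\rangle$ has determinant $1$. Thus
\begin{equation}\label{eq-pairing}
\Delta\cdot\det(\delta f,\theta)=\det\langle x_i,\theta_j\rangle.
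\end{equation}
In particular, $\mult_\rho(G)=\Delta^{-1}x_1\wedge\dots\wedge x_{2k}$, which is the first assertion.

\emph{Step 3: the intersection numbers.} Since $\pi\tilde x_j=0$, there is $u_j\in W$ with $Ru_j=\tilde x_j$. Since $\sigma Bu_j=\sigma\tilde x_j=0$, there is $\eta_j\in C^1$ with $Bu_j=\tilde\eta_j$. We claim that
\begin{equation}\label{eq-intersection}
x_i\cdot x_j=\pm\langle x_i,\eta_j\rangle,
\end{equation}
with a sign independent of $i$ and $j$.

Draw a segment across $F$ through the midpoint of each edge $e$. Direct it from the left of $e$ to the right, and give it the coefficient $\eta_j(e)$. The ends of these segments cut $\partial F$ into arcs, one for each corner at a vertex. Direct the arc at the corner between $h$ and the next half-edge counterclockwise towards the segment of $h$, and give it the coefficient $u_j(h)$. Consider the end of the segment lying to the left of $h$, as seen from $v(h)$. One arc brings $u_j(h)$ to this point, the other takes away $u_j((\bar h)^-)$, and the segment takes away $\tilde\eta_j(h)=[Bu_j](h)$. So we have built a cycle.

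Retract $F$ to $G$, collapsing the segments to the midpoints. The cycle then has the outward coefficient $u_j(h)-u_j(h^-)=\tilde x_j(h)$ on each half-edge $h$. Hence it is homologous to $x_j$. It crosses $G$ only at the midpoints, always from left to right, which proves \eqref{eq-intersection}.

\emph{Step 4: the determinant.} By \eqref{eq-intersection} and \eqref{eq-pairing},
\[
\|\mult_\rho(G)\|^2=\Delta^{-2}\,|\det\langle x_i,\eta_j\rangle|=|\Delta|^{-1}|\det(\delta f,\eta)|.
\]
Choose $u'\in W^{2m}$ so that $\sigma Ru'=\sigma Bu'$ has determinant $1$. Applying \eqref{eq-vol1}, then \eqref{eq-vol2} with $z=\tilde w$, and then \eqref{eq-vol1} again, we get
\[
|\det(\delta f,\eta)|=|\det(B\iota f,Bu,Bu')|=|\det B|\,|\det(\tilde w,\tilde x,Ru')|=|\det B|\,|\Delta|.
\]
The lemma now follows from \eqref{eq-detB}.
\end{proof}

\begin{example}
Let $G$ be an essential figure eight with loops $\alpha$ and $\beta$. If $F$ is a one-holed torus, the squared norm is $|2-\tr\rho(\alpha\beta\alpha^{-1}\beta^{-1})|$. If $F$ is a pair of pants with boundary curves $\alpha,\beta,\alpha\beta$, it is $|(2-\tr\rho(\alpha))(2-\tr\rho(\beta))(2-\tr\rho(\alpha\beta))|$.
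\end{example}

\section{Linear independence}\label{sec-independence}

In this section we complete the proofs, treating closed surfaces first.

\subsection{Closed surfaces}

A \emph{multicurve} is an isotopy class of a finite union of disjoint non-contractible simple closed curves; parallel components are allowed. Denote by $i(\lambda,\mu)$ the intersection number of a measured lamination $\lambda$ with a multicurve $\mu$. It is additive over the components of $\mu$. We use two known results on closed surfaces of genus at least $2$.
\begin{itemize}
\item[(MS)] For almost every measured lamination $\lambda$, the numbers $i(\lambda,\mu)$ for distinct nonempty multicurves $\mu$ are positive and pairwise distinct \cite[Sec.~1]{MS}.
\item[(T)] For every nonzero measured lamination $\lambda$, there are hyperbolic metrics with length functions $\ell_t$, $t=1,2,\dots$, and numbers $s_t\to\infty$ such that $\ell_t(\gamma)/s_t\to i(\lambda,\gamma)$ for every non-contractible simple closed curve $\gamma$. This is part of Thurston's compactification theorem \cite[Expos\'e~8]{FLP}.
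\end{itemize}

\begin{proposition}\label{prop-closed}
On a closed surface of genus $g\ge2$, the multiplicities of the essential types of excess $k$ are linearly independent, even if only Fuchsian connections are allowed.
\end{proposition}

\begin{proof}
Suppose that a finite nontrivial relation $\sum_Fa_F\mult_\rho(F)=0$ holds for all Fuchsian $\rho$. Taking the real or imaginary part, we may assume that all $a_F$ are real. For a multicurve $\mu$, put
\[
v_\mu(\rho):=\sum_{F:\,\partial F=\mu}a_F\mult_\rho(F),\qquad A_\mu:=\sum_{F:\,\partial F=\mu}a_F^2.
\]
These sums have at most two terms. If there are two, the subsurfaces are complementary, so $2k=2g-2>0$. By Lemma~\ref{l-norm}, their multiplicities are then multiples of nonempty wedge products of cycles lying in two disjoint graphs. Hence they are orthogonal. In all cases,
\[
\|v_\mu(\rho)\|^2=A_\mu\prod_{\gamma\subset\mu}|2-\tr\rho(\gamma)|.
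\]

Take $\lambda$ as in (MS), metrics as in (T), and their Fuchsian connections $\rho_t$. The length of each curve $\gamma$ tends to infinity. By \eqref{eq-trace}, whenever $A_\mu\ne0$ we have
\[
\frac1{s_t}\log\|v_\mu(\rho_t)\|\to\frac14\,i(\lambda,\mu).
\]
These finitely many limits are distinct. For large $t$, the norm of one vector $v_\mu(\rho_t)$ therefore exceeds the sum of the norms of the others. This contradicts $\sum_\mu v_\mu(\rho_t)=0$.
\end{proof}

\subsection{Surfaces with boundary}

Let $\partial S\ne\emptyset$. For each node $v$, glue an annulus $A_v$ to $S$ by identifying an arc of $\partial A_v$ with $J_v$. Call the resulting oriented surface $S^+$. Let $\hat S$ be the double of $S^+$ with two handles added to the second copy. Then $\hat S$ is closed, has genus at least $2$, and retracts onto $S^+$.

Let $l_v$ be a simple loop based at $v$ and going once around $A_v$. Direct it as $\partial S^+$ runs along the glued circle of $\partial A_v$. For an embedded graph $G$ of type $F$, put
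\[
\hat G:=G\cup\bigcup_vl_v,\qquad\hat F:=F\cup\bigcup_vA_v.
\]
We view $\hat G$ as a graph in $\hat S$ with all vertices inner. It has type $\hat F$ and the same excess as $G$.

\begin{lemma}\label{l-closing}
The map $F\mapsto\hat F$ takes distinct essential types in $S$ to distinct essential types in $\hat S$.
\end{lemma}

\begin{proof}
The boundary of $\hat F$ consists of
\begin{enumerate}
\item[(i)] the frontier circles of $F$;
\item[(ii)] the unglued boundary circle of each $A_v$;
\item[(iii)] circles homotopic to $l_{v_1}a_1\cdots l_{v_s}a_s$, where $a_i$ is the frontier arc of $F$ leading from $J_{v_i}$ to $J_{v_{i+1}}$, with indices modulo $s$.
\end{enumerate}
Each node and each frontier arc occurs exactly once in (iii). Choose paths in $S$ from a base point to the nodes. They turn each $l_v$ into an element $t_v\in\pi_1S^+$ and each $a_i$ into an element $g_i\in\pi_1S$. The group $\pi_1S^+$ is freely generated by a basis of $\pi_1S$ and the $t_v$. A circle (iii) gives the word $t_{v_1}g_1\cdots t_{v_s}g_s$. With each $g_i$ reduced, this word is cyclically reduced, because the letters $t_v$ have only positive exponents. Thus all the circles are non-contractible in $S^+$. By the retraction, they are non-contractible in $\hat S$, so $\hat F$ is essential.

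Again by the retraction, the type of $\hat F$ determines the multiset of the conjugacy classes of these circles in $\pi_1S^+$, up to inversion. Discard the classes (ii), which do not depend on $F$. Among the rest, the classes (iii) are those involving the letters $t_v$, and positivity of the exponents fixes their direction. A conjugacy class determines its cyclically reduced word up to a cyclic shift. So we recover all the $g_i$ and the nodes that they join. Hence we know the homotopy classes in $S$ of all the frontier arcs, relative to their endpoints, and of all the frontier circles.

Homotopic systems of disjoint simple arcs and non-contractible simple circles are related by an isotopy fixed on $\partial S$; see \cite{Epstein} and \cite[Sec.~1.2]{FM}. Thus the frontier of $F$ is determined up to isotopy. It determines $F$ as the side not containing $\partial S\setminus\bigcup_vJ_v$.
\end{proof}

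\begin{proposition}\label{prop-boundary}
On a surface with nonempty boundary, the multiplicities of the essential types of excess $k$ are linearly independent.
\end{proposition}

\begin{proof}
Let $\hat\rho$ be a Fuchsian connection on $\hat S$, and let $\rho$ be its restriction to $S$. By \eqref{eq-trace}, the matrices $\hat\rho(l_v)-1$ are invertible, so the loops $l_v$ have zero twisted cohomology. We get a linear map
\[
\psi\colon H^1(\hat S;\hat\rho)\cong H^1\big(\hat S,\textstyle\bigcup_vl_v;\hat\rho\big)\to H^1(S,N;\rho).
\]
Compute the multiplicity of $\hat G$ using representatives that vanish on the loops $l_v$. The two rows of $l_v$ then vanish outside the columns of $v$, where they form a block with determinant $2-\tr\hat\rho(l_v)$. Deleting these rows and columns gives
\[
\mult_{\hat\rho}(\hat G;\E)=\mult_\rho(G;\psi\E)\prod_v\big(2-\tr\hat\rho(l_v)\big).
\]
Neither $\psi$ nor the product depends on $G$. So a linear relation among the functions $\mult(F)$ yields the same relation among the $\mult_{\hat\rho}(\hat F)$ for all Fuchsian $\hat\rho$. It is trivial by Lemma~\ref{l-closing} and Proposition~\ref{prop-closed}.
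\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{th-basis}]
Part (a) is Lemma~\ref{l-type}. Part (c) follows from (a), (b), and Lemma~\ref{l-uncrossing}. Let us prove (b).

On a sphere there are no essential types. On a torus, an essential type consists of $j\ge1$ parallel annuli in a primitive class $\pm(p,q)$. By Lemma~\ref{l-zero}, its multiplicity for a diagonal unitary connection is $(2-z^pw^q-z^{-p}w^{-q})^j$, where $|z|=|w|=1$. Faithful connections are dense among these. In a linear combination, the monomial $z^{jp}w^{jq}$ with the largest $j$ for a given direction cannot cancel. This proves (b) for the torus.

In the remaining cases, let $\mathcal R$ be $\operatorname{Hom}(\pi_1S,\SL_2(\C))$ if $\partial S\ne\emptyset$, and its subset of irreducible representations if $S$ is closed. Then $\mathcal R$ is a smooth irreducible variety. In the first case it is a power of $\SL_2(\C)$; for the second, see \cite{Goldman} for smoothness and \cite{RBC} for irreducibility. For $\rho\in\mathcal R$ we have $H^2(S;\rho)=0$. So the $1$-cocycles on a fixed triangulation form an algebraic vector bundle over $\mathcal R$, and the multiplicities are regular forms on it.

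Take a nontrivial linear combination of the functions $\mult(F)$. The points $\rho$ at which it vanishes for all $\E$ form a closed subvariety of $\mathcal R$. This subvariety is proper by Propositions~\ref{prop-closed} and~\ref{prop-boundary}. The non-faithful representations also lie in countably many proper subvarieties, since $\mathcal R$ contains a faithful one. The representations into $\mathrm{SU}(2)$ form the nonempty fixed set of the antiholomorphic involution $\rho\mapsto(\rho^*)^{-1}$ of $\mathcal R$. This set is a real-analytic manifold with complexification $\mathcal R$, so it meets each proper subvariety in a set of measure zero. Hence the combination is nonzero at some faithful unitary connection.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-inversion}]
For $r$ linearly independent functions on any set, there are $r$ points at which the matrix of their values is invertible. By Theorem~\ref{th-basis}(b), we can thus choose faithful unitary $\rho_j$ and tuples $\E^j$ making the matrix $\big(\mult_{\rho_j}(F_i;\E^j)\big)$ invertible. By Lemma~\ref{l-zero}, $Z_{\rho_j}>0$. Solving the $r$ equations \eqref{eq-expansion} gives the formula.

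Two networks involve only finitely many types, so the formula proves the `only if' part of the last assertion. The `if' part is \eqref{eq-expansion} for $k=0$ and $k=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-denominator}]
Treat the conductances as variables, and put $\Psi:=\sum_Gc(G)\mult(G)$, summing over the spanning subgraphs of nonnegative excess. This is a polynomial in $(c,\rho)$ with values in the exterior algebra of $(\C^{2d})^*$. By Theorem~\ref{th-pfaffian}, its coordinates are the functions $Z_\rho\Pf L_\rho(\E)$ for tuples $\E$ of basis vectors, including $Z_\rho$ itself.

We first show that if $\Psi=\phi\Psi'$ for polynomials $\phi$ and $\Psi'$, with $\phi$ scalar, then $\phi$ does not depend on $\rho$. Since $\Psi$ has degree at most one in each conductance, the edges split into two sets $E_1,E_2$ such that $\phi$ involves only $E_1$ and $\Psi'$ involves only $E_2$. Comparing the coefficients of $c(G)$, we get
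\[
\mult(G)=\phi_{G\cap E_1}\Psi'_{G\cap E_2}.
\]
The polynomial $\phi$ is homogeneous in $c$, because it divides $Z_\rho$. By Theorem~\ref{th-basis}(b), essential subgraphs have nonzero multiplicities, so they all have the same number of edges in $E_1$.

Let $T$ be a grove with one node in each component. Then $\mult(T)=1$, so $\Psi'_{T\cap E_2}$ is a nonzero constant. Suppose that some coefficient $\phi_{G_1}$ is not constant, and put $G:=G_1\cup(T\cap E_2)$. Then $\mult(G)$ is a nonconstant scalar function. So $G$ is essential, has excess $0$, and by Lemma~\ref{l-zero} has a component with a cycle. Since $X$ is connected, some edge $e$ joins such a component to a component with a node. For each edge $e'$ of the cycle, both $G\cup e$ and $(G\cup e)\setminus e'$ are essential, as no new frontier circles appear. Hence $e'\notin E_1$. Thus the whole cycle lies in $G\cap E_2\subset T$, a contradiction.

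By factoriality, each component of codimension one of the zero set of $\Psi$ is therefore given by an equation on $c$ alone. For $c$ outside a proper algebraic subset, the fiber of the zero set over $c$ then has codimension at least two in $\SL_2(\C)^d$. For such $c$, the coordinates of $\Psi$ have no nonconstant common factor, so $Z_\rho$ is the least common denominator. The last assertion follows from Corollary~\ref{cor-inversion}.
\end{proof}

\section{Open questions}\label{sec-open}

\textbf{Explicit coefficients.} The constants $a_{ij}$ in Corollary~\ref{cor-inversion} are found by inverting a matrix, and we have no closed formula for them. Bounds on these constants would help in passing to the continuum limits proposed in \cite{PSS}, where infinitely many types contribute.

\textbf{Special conductances.} Theorem~\ref{th-pfaffian} and Corollary~\ref{cor-inversion} hold for all positive conductances, but Proposition~\ref{prop-denominator} is proved only for generic ones. We do not know whether the exceptional set can contain positive conductances.

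\textbf{Non-orientable surfaces.} The norm in Sec.~\ref{sec-norm} uses the orientation of $S$. It is natural to ask whether Theorem~\ref{th-basis}(b) holds without it.

\end{document}
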